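\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Invariant metrics on $SO(4)$]{The classification of left-invariant metrics with nonnegative curvature on $SO(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all left-invariant metrics with nonnegative sectional curvature on $SO(4)$. Apart from product metrics and metrics coming from a torus action, they belong to the six-parameter family which appears in Steklov's integrable case of Euler's equations. An open set in this family consists of new nonnegatively curved metrics, which disproves a conjecture of Huizenga and Tapp. We also show that on $SO(4)$ every infinitesimally nonnegative variation is locally nonnegative.
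\end{abstract}
\maketitle

\section{Introduction}

Nonnegatively curved left-invariant metrics on compact Lie groups are the raw material for many constructions of manifolds with nonnegative or positive curvature, and their classification is one of the problems listed in Ziller's survey~\cite{Zi}. The standard examples are obtained from bi-invariant metrics by Cheeger's method~\cite{Ch} and by enlarging an abelian subalgebra~\cite{GZ}. Enlarging other subalgebras gives essentially nothing more~\cite{Sch}.

The classification was carried out for $SO(3)$ and $U(2)$ in~\cite{SMALL}. For $SO(4)$, Huizenga and Tapp~\cite{HT} listed three families of examples: product metrics, metrics from a torus action, and metrics from an $S^3$-action. We call these metrics, together with their limits and their images under automorphisms, the \emph{known examples}. They proved that a nonnegatively curved metric whose matrix has an eigenvector in a simple factor of $so(4)$ is a known example, and that the matrix always preserves a $2$-dimensional abelian subalgebra. They conjectured that $so(4)$ splits into three such subalgebras, and that there are no further examples. To our knowledge, theirs are the strongest previous results on the problem. We complete the classification. The first conjecture turns out to be true and the second false.

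Write $\mg=so(4)=\R^3\oplus\R^3$, with the cross product as the bracket on each factor. Let $\{e_1,e_2,e_3\}$ and $\{f_1,f_2,f_3\}$ be the standard bases of the factors, and let $h_0=\lb\cdot,\cdot\rb$ be the standard inner product, which is bi-invariant. We describe a left-invariant metric $h$ by its \emph{inverse} matrix $Q$, so that $h(X,Y)=\lb Q^{-1}X,Y\rb$. A self-adjoint $Q:\mg\to\mg$ is called \emph{diagonal} if it preserves each of the abelian subalgebras $\tau_i=\spn\{e_i,f_i\}$. We then write
$$Q_i=Q|_{\tau_i}=\begin{pmatrix}a_i&c_i\\ c_i&b_i\end{pmatrix}.$$
Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. We say that a diagonal $Q$ is of \emph{Steklov type} if there are $m_1,m_2,m_3>0$ such that, for all $(i,j,k)$,
\begin{equation}\label{S}
m_k(a_i-a_j)=c_im_j-c_jm_i,\qquad
\frac{b_i-b_j}{m_k}=\frac{c_i}{m_j}-\frac{c_j}{m_i}.
\end{equation}

\begin{theorem}\label{main}
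A left-invariant metric on $SO(4)$ has nonnegative curvature if and only if, after an inner automorphism, $Q$ is diagonal and one of the following holds:
\begin{enumerate}
\item $c_1=c_2=c_3=0$, and the metrics on both factors have nonnegative curvature.
\item $Q_1=Q_2=\diag(a,b)$ and $Q_3\geq\frac34\diag(a,b)$.
\item $Q$ is of Steklov type, $c_1,c_2,c_3>0$, and the three ternary quadratic forms $q_1,q_2,q_3$ of Equation~\ref{qk} are positive semidefinite.
\end{enumerate}
\end{theorem}

Cases (1) and (2) are the product and torus examples. The $S^3$-examples fall in case (3) with $m_1=m_2=m_3$. When the $m_i$ are not all equal, the solutions of Equation~\ref{S} are
\begin{equation}\label{param}
a_i=a-\mu\frac{m_i}{m_jm_k},\qquad
b_i=b-\lambda\frac{m_jm_k}{m_i},\qquad
c_i=\lambda m_i+\frac{\mu}{m_i},
\end{equation}
with $a,b,\lambda,\mu\in\R$. The corresponding functions $\lb QX,X\rb$ are the Hamiltonians of the classical integrable case of Steklov on $so(4)$; see~\cite{St,Ts}. We have not found them in connection with curvature, and our proofs do not use their integrability.

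\begin{theorem}\label{new}
For a nonempty open set of parameters, Equation~\ref{param} defines a metric with nonnegative curvature which is not isometric to any known example. These metrics form a six-parameter family, in which each isometry class occurs only finitely often.
\end{theorem}

A concrete metric outside the known families is given by
\begin{equation}\label{explicit}
Q_1=Q_2=\begin{pmatrix}10&2\\2&10\end{pmatrix},\qquad
Q_3=\begin{pmatrix}10&4\\4&13\end{pmatrix}.
\end{equation}

As in~\cite{HT}, the classification rests on an infinitesimal version. There, a self-adjoint $\Psi$ is called \emph{infinitesimally nonnegative} if the path of metrics with matrices $(I-t\Psi)^{-1}$ passes a derivative test at $t=0$, which we recall in Section~\ref{S:formula}. It is \emph{locally nonnegative} if these metrics have nonnegative curvature for all small $t\geq0$. Whether the two notions agree was left open. For diagonal $Q$, put
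\begin{equation}\label{delta}
\delta_k=c_1c_2c_3+c_j^2(a_k-a_i)+c_i^2(b_k-b_j).
\end{equation}

\begin{theorem}\label{inf}
For a self-adjoint $\Psi:so(4)\to so(4)$, the following are equivalent:
\begin{enumerate}
\item $\Psi$ is infinitesimally nonnegative.
\item $\Psi$ is locally nonnegative.
\item After an inner automorphism, $Q=-\Psi$ is diagonal, and either $c_1=c_2=c_3=0$, or $Q_1=Q_2=\diag(a,b)$, or $Q$ is of Steklov type with all $c_k>0$ and all $\delta_k>0$.
\end{enumerate}
\end{theorem}

We take two ideas from~\cite{HT}: to study the curvature of $\{QX,QY\}$ for commuting $X$ and $Y$, and to locate a zero-curvature plane by means of an extreme eigenvector. The new step in the rigidity argument is an analysis of the second variation of curvature at this plane. We show that it can be nonnegative only if it degenerates along a $2$-dimensional subspace, and this degeneracy forces Equation~\ref{S}.

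\section{A curvature formula}\label{S:formula}

In this section, we rewrite the curvature in terms of $Q$ and describe the effect of adding a bi-invariant term to $Q$.

For a self-adjoint $Q:\mg\to\mg$ and $X,Y\in\mg$, set
$$Z=[X,Y],\qquad U=[X,QY],\qquad V=[QX,Y],\qquad W=[QX,QY].$$
When $Q$ is positive definite, let $\kappa_Q(X,Y)$ be the unnormalized sectional curvature of $\{QX,QY\}$ for the associated metric. P\"uttmann's formula (\cite{Pu}; see also \cite[Section 4]{HT}) reads
\begin{equation}\label{put}
\begin{split}
\kappa_Q(X,Y)={}&\tfrac12\lb U+V,W\rb-\tfrac34\lb Q^{-1}W,W\rb\\
&+\tfrac14\lb Q(U-V),U-V\rb-\lb[QX,X],Q[QY,Y]\rb.
\end{split}
\end{equation}
Whether or not $Q$ is definite, we define
\begin{align*}
D_Q(X,Y)&=W-Q(U+V),\\
F_Q(X,Y)&=\lb U,QU\rb+\lb U,QV\rb+\lb V,QV\rb\\
&\qquad-\lb U+V,W\rb-\lb[QX,X],Q[QY,Y]\rb.
\end{align*}
These are homogeneous in $Q$, of degrees $2$ and $3$. Substituting $W=D_Q+Q(U+V)$ in the second term of Equation~\ref{put} gives
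\begin{equation}\label{FD}
\kappa_Q=F_Q-\tfrac34\lb Q^{-1}D_Q,D_Q\rb.
\end{equation}

A \emph{shift} is an endomorphism $S=\diag(\alpha I,\beta I)$ of $\R^3\oplus\R^3$, with $\alpha,\beta\in\R$. For $S=I$, the curvature formula in the next lemma is a form of \cite[Theorem 4.1]{HT}.

\begin{lem}\label{shift}
Let $Q$ be self-adjoint and let $S$ be a shift. On commuting pairs, $F_{Q+S}=F_Q$ and $D_{Q+S}=D_Q$. If $Q+S$ is positive definite, then on all pairs,
\begin{equation}\label{shiftformula}
\kappa_{Q+S}=F_Q+\lb S^3Z,Z\rb-\tfrac34\lb(Q+S)^{-1}(D_Q+S^2Z),D_Q+S^2Z\rb.
\end{equation}
\end{lem}
\begin{proof}
Replacing $Q$ by $Q'=Q+S$ changes $U$, $V$ and $W$ into $U+SZ$, $V+SZ$ and $W+S(U+V)+S^2Z$. It does not change $[QX,X]$ or $[QY,Y]$. The Jacobi identity and bi-invariance, applied on each factor, give
$$\lb U,SV\rb+\lb[QX,X],S[QY,Y]\rb=\lb W,SZ\rb.$$
Expanding and using this identity, we find
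\begin{align*}
D_{Q'}&=D_Q+S^2Z-2Q'SZ,\\
F_{Q'}&=F_Q-3\lb D_Q,SZ\rb-2\lb S^3Z,Z\rb+3\lb Q'SZ,SZ\rb.
\end{align*}
The first claim is the case $Z=0$. The second follows from Equation~\ref{FD} for $Q'$.
\end{proof}

\begin{definition}
A self-adjoint $Q$ is \emph{admissible} if, for every commuting pair, $F_Q\geq0$, and $D_Q=0$ whenever $F_Q=0$.
\end{definition}

Admissibility is preserved by shifts, automorphisms and positive scalings. By Equation~\ref{FD}, the inverse matrix of a nonnegatively curved metric is admissible. For a commuting pair, Lemma~\ref{shift} gives
$$\kappa_{I-t\Psi}=t^3F_{-\Psi}-\tfrac34t^4\lb(I-t\Psi)^{-1}D_{-\Psi},D_{-\Psi}\rb.$$
Thus, $\Psi$ is infinitesimally nonnegative in the sense of \cite[Definition 3.2]{HT} exactly when $-\Psi$ is admissible.

\begin{example}\label{torus}
Suppose that $Q$ is diagonal and positive definite, with $Q_1=Q_2=\diag(a,b)$. Write $Q=Q^0+S$, where $S=\diag(aI,bI)$. Then $Q^0$ takes values in $\tau_3$ and vanishes on $\tau_3^\perp=[\tau_3,\mg]$, so $F_{Q^0}$ and $D_{Q^0}$ vanish identically. Equation~\ref{shiftformula} becomes
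$$\kappa_Q=\lb(S^{-1}-\tfrac34Q^{-1})S^2Z,S^2Z\rb.$$
Every element of $\mg$ is a bracket. So the curvature is nonnegative if and only if $Q\geq\frac34S$, which means $Q_3\geq\frac34\diag(a,b)$. This is the $4/3$-restriction of \cite[Sections 7 and 9]{HT}.
\end{example}

\section{Curvature of metrics of Steklov type}\label{S:steklov}

Here we decide which metrics of Steklov type have nonnegative curvature.

First notice that Equation~\ref{param} solves Equation~\ref{S}. Conversely, divide the first part of Equation~\ref{S} by $m_k$ and sum cyclically. The result says that the vectors $(c_im_i)$, $(m_i^2)$ and $(1,1,1)$ are linearly dependent. If the $m_i$ are not all equal, then $c_im_i=\lambda m_i^2+\mu$ for some $\lambda,\mu$, and Equation~\ref{param} follows. If they are all equal, then Equation~\ref{S} says that
\begin{equation}\label{S3form}
Q_i=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}+c_i\begin{pmatrix}1&1\\1&1\end{pmatrix}
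\end{equation}
for some $\alpha,\beta$. This is the form of the $S^3$-examples in \cite[Section 7.3]{HT}. In either case, shifts and scalings preserve Steklov type.

We begin with a statement about all diagonal metrics. Its proof is an instance of Thorpe's method of modifying the curvature operator by a $4$-form, as used in~\cite{Pu}. For $X,Y\in\mg$, let $X_i,Y_i$ denote their components in $\tau_i$, and put
$$\omega_k=X_i\otimes Y_j-Y_i\otimes X_j\in\tau_i\otimes\tau_j.$$

\begin{lem}\label{split}
If $Q$ is diagonal and positive definite, then there are quadratic forms $\hat q_k$ on $\tau_i\otimes\tau_j$ such that
$$\kappa_Q(X,Y)=\hat q_1(\omega_1)+\hat q_2(\omega_2)+\hat q_3(\omega_3).$$
The curvature is nonnegative if and only if each $\hat q_k$ is positive semidefinite.
\end{lem}
\begin{proof}
The function $\kappa_Q$ is a quadratic form in $X\wedge Y$. The simultaneous half-turns of the two factors about the axes $e_i$ and $f_i$ generate a group $\mathbb{Z}_2^2$ of automorphisms which commute with $Q$, so the form is invariant under this group. The group acts trivially on $\bigoplus\Lambda^2\tau_i$, and by three distinct nontrivial characters on the spaces $\tau_i\otimes\tau_j$. Therefore $\kappa_Q$ is a sum of quadratic forms in the individual $\omega_k$ and a quadratic form in the three numbers $\eps_i=\det(X_i,Y_i)$.

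The coefficient of $\eps_i^2$ vanishes by Equation~\ref{put}, since $\tau_i$ is abelian and $Q$-invariant. Viewing $\omega_k$ as a $2\times2$ matrix, we have $\eps_i\eps_j=\det\omega_k$, so the mixed terms can be absorbed into the forms $\hat q_k$. Finally, when $X$ and $Y$ range over $\tau_i+\tau_j$, we have $\omega_i=\omega_j=0$, while $\omega_k$ takes every value.
\end{proof}

Consider the particular vectors
\begin{equation}\label{test}
X=e_i+f_j,\qquad Y=re_j-sf_i+tf_j,
\end{equation}
for which $\omega_k=r\,e_i\otimes e_j+s\,f_i\otimes f_j+t\,e_i\otimes f_j$. All of the brackets in Equation~\ref{put} lie in $\tau_k$. In the basis $\{e_k,f_k\}$, we have $Z=(r,s)$ and
\begin{gather*}
U=(a_jr+c_jt,\ b_is),\qquad V=(a_ir,\ b_js+c_it),\\
W=(a_ia_jr+c_ic_js+a_ic_jt,\ c_ic_jr+b_ib_js+c_ib_jt),\\
[QX,X]=(-c_j,\ c_i),\qquad [QY,Y]=s\,(-c_ir,\ c_jr+(b_j-b_i)t).
\end{gather*}
So $\hat q_k(\omega_k)$ equals the following quadratic form in $(r,s,t)$:
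\begin{equation}\label{qk}
\begin{split}
q_k(r,s,t)={}&\tfrac12\lb U+V,W\rb-\tfrac34\lb Q_k^{-1}W,W\rb+\tfrac14\lb Q_k(U-V),U-V\rb\\
&-s\,\big\lb Q_k(-c_j,\ c_i),\ (-c_ir,\ c_jr+(b_j-b_i)t)\big\rb.
\end{split}
\end{equation}

The geometric meaning of Equation~\ref{S} is that it produces many flats.

\begin{prop}\label{flats}
Let $Q$ be positive definite and of Steklov type, and put $M=\diag(m_1,m_2,m_3)$. For each nonzero $x\in\R^3$, the vectors $Q(x,0)$ and $Q(0,Mx)$ are tangent to a flat totally geodesic immersed surface.
\end{prop}
\begin{proof}
Put $X(x)=(x,0)$ and $Y(x)=(0,Mx)$. Let $g_i=c_im_i$, and define vector fields $\phi$ and $\psi$ on $\R^3$ by their components
$$\phi_k=(a_i-a_j)x_ix_j,\qquad \psi_k=(g_i-g_j)x_ix_j.$$
Writing $X=X(x)$ and $Y=Y(x)$, we have
\begin{equation}\label{euler}
\begin{aligned}
{}[QX,X]&=X(\phi),&\qquad [QX,Y]&=Y(\phi),\\
[QY,X]&=X(\psi),&\qquad [QY,Y]&=Y(\psi).
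\end{aligned}
\end{equation}
The two identities on the left are immediate, and the two on the right are Equation~\ref{S}. That equation also gives the following identity of cyclic sums:
$$\Delta:=\sum g_k(a_i-a_j)=\sum c_k(c_im_j-c_jm_i)=0.$$
Hence $(a_i)$, $(g_i)$ and $(1,1,1)$ are linearly dependent. So one of $\phi,\psi$ is a constant multiple of the other, and these vector fields commute.

The $e_k$-component of $D_Q(X,Y)$ is
$$\big(a_ig_j-a_jg_i-a_k(g_j-g_i)-g_k(a_i-a_j)\big)x_ix_j=-\Delta\,x_ix_j=0.$$
Equation~\ref{S} is preserved when the two factors are interchanged and $M$ is replaced by $M^{-1}$, so the $f_k$-components vanish too. Thus $D_Q(X,Y)=0$.

For left-invariant fields, the Koszul formula gives
$$\nabla_{QX'}QY'=\tfrac12[QX',QY']+\tfrac12Q([QX',Y']+[QY',X']).$$
Since $D_Q(X,Y)=0$, it follows that
\begin{equation}\label{conn}
\nabla_{QX'}QY'=Q[QX',Y']\qquad\text{for all }X',Y'\in\{X,Y\}.
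\end{equation}
Now consider the vector fields $\mathcal X=(QX(x),-\phi(x))$ and $\mathcal Y=(QY(x),-\psi(x))$ on $SO(4)\times(\R^3\setminus\{0\})$. By Equation~\ref{euler}, their bracket is
$$\big([QX,QY]-QY(\phi)+QX(\psi),\ [\phi,\psi]\big)=(D_Q(X,Y),0)=0.$$
So they are the coordinate fields of local surfaces. Each such surface projects to an immersed surface in $SO(4)$ with coordinate fields $QX(x)$ and $QY(x)$, where $x$ varies along the surface. These two fields are parallel along the surface by Equations~\ref{euler} and~\ref{conn}. For example, the covariant derivative of $QY(x)$ in the first coordinate direction is $Q[QX,Y]-QY(\phi)=0$. The surface is therefore flat and totally geodesic.
\end{proof}

\begin{theorem}\label{criterion}
A metric of Steklov type has nonnegative curvature if and only if $q_1$, $q_2$ and $q_3$ are positive semidefinite.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{flats} to the pair $X=e_i+e_j$, $Y=m_if_i+m_jf_j$. Since the surface is flat and totally geodesic, the curvature endomorphism of its tangent plane annihilates both $QX$ and $QY$. Hence $(X,Y)$ is a critical point of $\kappa_Q$.

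The map $(\tau_i+\tau_j)^2\to\tau_i\otimes\tau_j$ which sends a pair to its $\omega_k$ is a submersion at $(X,Y)$. Its value there is
$$\omega^0=m_j\,e_i\otimes f_j-m_i\,f_i\otimes e_j.$$
So $\omega^0$ is a critical point of $\hat q_k$; that is, it lies in the kernel of $\hat q_k$. The form $q_k$ is the restriction of $\hat q_k$ to a complement of $\R\omega^0$. The result now follows from Lemma~\ref{split}.
\end{proof}

\begin{prop}\label{local}
Suppose $Q$ is of Steklov type, not necessarily definite, with all $c_k>0$.
\begin{enumerate}
\item If $Q$ is admissible, then all $\delta_k>0$.
\item If all $\delta_k>0$, then for all small $\eps>0$ the forms $q_k$ of $I+\eps Q$ are positive definite. In particular, $I+\eps Q$ determines a nonnegatively curved metric.
\end{enumerate}
\end{prop}
\begin{proof}
For $(r,s,t)=(0,0,1)$, the vectors in Equation~\ref{test} commute, and
$$F_Q=\delta_k,\qquad D_Q=\big((a_i-a_k)c_j-c_ic_k,\ (b_j-b_k)c_i-c_jc_k\big).$$
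If $D_Q=0$, then Equation~\ref{delta} gives $\delta_k=-c_1c_2c_3<0$. So admissibility excludes $\delta_k\leq 0$, which proves (1).

By Lemma~\ref{shift}, the form $q_k$ of $I+\eps Q$ is
$$\eps^3F_Q+|Z|^2-\tfrac34\lb(I+\eps Q)^{-1}(Z+\eps^2D_Q),Z+\eps^2D_Q\rb.$$
Here $Z=(r,s)$, while $D_Q$ is linear and $F_Q$ is quadratic in $(r,s,t)$. After the substitution $t=\eps^{-3/2}t'$, this form converges as $\eps\to0$ to $\frac14(r^2+s^2)+\delta_kt'^2$, which is positive definite. Since $I+\eps Q$ is of Steklov type, Theorem~\ref{criterion} proves (2).
\end{proof}

\section{New metrics on $SO(4)$ with nonnegative curvature}\label{S:new}

In this section we compare the metrics of Steklov type with the known examples. Write
\begin{equation}\label{blocks}
Q=\begin{pmatrix}A&C\\ C^T&B\end{pmatrix}
\end{equation}
with respect to $\mg=\R^3\oplus\R^3$. Product and torus examples have $\det C=0$, and the $S^3$-examples have the form of Equation~\ref{S3form} with $c_i>0$. So every known example satisfies the following condition, which is closed and invariant under automorphisms:
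\begin{equation}\label{known}
\det C=0,\quad\text{or both } A-(CC^T)^{1/2}\text{ and }B-(C^TC)^{1/2}\text{ are scalar.}
\end{equation}

\subsection{An explicit metric}
The matrix in Equation~\ref{explicit} is of Steklov type with $(m_1,m_2,m_3)=(1,1,2)$, and it violates Condition~\ref{known}. By Equation~\ref{qk}, the matrices of $16q_2$ and $19q_3$ are
$$\begin{pmatrix}3820&1382&668\\1382&3595&286\\668&286&172\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}3130&4048&578\\4048&6874&1298\\578&1298&295\end{pmatrix}.$$
Their leading principal minors are $3820$, $11822976$, $644972544$ and $3130$, $5129316$, $17193708$, so both are positive definite. A simultaneous quarter-turn about $e_3$ and $f_3$ preserves $Q$ and interchanges $\tau_1$ and $\tau_2$, so $\hat q_1$ is positive semidefinite along with $\hat q_2$. The metric therefore has nonnegative curvature.

\subsection{The general metric}
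Two left-invariant metrics can be isometric without being related by an automorphism. We use the Ricci tensor to rule this out.

\begin{proof}[Proof of Theorem~\ref{new}]
Rescaling $(m_1,m_2,m_3)$ can be compensated by changing $\lambda$ and $\mu$, so we normalize $m_3=1$. For $m_1=m_2=1$, $\lambda=1$ and $\mu=0$, we have $\delta_k=1$. By Proposition~\ref{local}, there is a parameter value with $m_1=m_2=1$ at which $Q$ and all $q_k$ are positive definite and all $c_k>0$. At this value we also have $c_3^2\neq(a_1-a_3)(a_2-a_3)$. These conditions persist on an open set $\mathcal O\subset\R^6$ of parameters, and by Theorem~\ref{criterion} the corresponding metrics are nonnegatively curved.

We claim that on a dense open subset of $\mathcal O$, the Ricci endomorphism has six distinct eigenvalues. Its discriminant is a rational function of the parameters, so it suffices to find one metric in the family, of any curvature, with this property. Take distinct $m_i$, distinct $a,b>0$, and $\lambda=\mu=\eps$. At $\eps=0$, the Ricci endomorphism is $\diag(\frac a2I,\frac b2I)$. Its first variation is linear in the variation of $Q$ and equivariant under $SO(3)\times SO(3)$. So the two diagonal $3\times 3$ blocks of the first variation do not involve $C$, and they can be computed from the product metric. By~\cite{Mi}, the Ricci eigenvalues on the first factor of a product are
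$$a_i+\frac12\left(\frac{a_ja_k}{a_i}-\frac{a_ia_k}{a_j}-\frac{a_ia_j}{a_k}\right).$$
Their derivatives at $\eps=0$ are $\frac12(a_j'+a_k'-a_i')$, which are distinct. The same holds on the second factor. Since $a\neq b$, the off-diagonal blocks change the eigenvalues only by $O(\eps^2)$. This proves the claim.

Shrink $\mathcal O$ so that the Ricci eigenvalues are distinct, the $m_i$ are distinct, $\lambda\mu\neq0$, and $a_1-c_1\neq a_2-c_2$. Let $h$ be one of the resulting metrics. Its isotropy group is finite, so the identity component of its isometry group consists of the left translations. An isometry from $h$ to another left-invariant metric, normalized to fix the identity, must then normalize the group of left translations. It is therefore an automorphism. Since $h$ violates Condition~\ref{known}, it is not isometric to a known example.

Finally, $Q$ determines the parameters. Indeed, the first part of Equation~\ref{S} for $k=1,2$ is a linear system for $m_1,m_2$, which is nonsingular because $c_3^2\neq(a_1-a_3)(a_2-a_3)$. Equation~\ref{param} then determines $\lambda,\mu,a,b$. Since $A$ and $B$ have simple eigenvalues, only finitely many automorphisms carry $Q$ to a diagonal matrix. So each isometry class occurs only finitely often.
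\end{proof}

\subsection{Metrics of $S^3$-type}
There are new examples even among the metrics of Equation~\ref{S3form}. For these, the inequalities $q_k\geq0$ can be solved in closed form. Put $d_k=c_ic_j-c_k(c_i+c_j)$, and notice that here $\delta_k=c_k(c_i^2+c_ic_j+c_j^2)-c_ic_j(c_i+c_j)$.

\begin{prop}\label{S3prop}
A metric of the form of Equation~\ref{S3form} with all $c_k>0$ has nonnegative curvature if and only if $\alpha,\beta\geq0$ and, for each $k$,
$$\delta_k>0\qquad\text{and}\qquad\frac{\alpha\beta}{\alpha+\beta}\geq\frac{3d_k^2}{\delta_k}-4c_k.$$
\end{prop}
\begin{proof}
Write $Q=Q^0+\diag(\alpha I,\beta I)$. Then $Q^0=\iota C\pi$, where $\iota(z)=(z,z)$ and $\pi(x,y)=x+y$. We have $\pi[\iota z,Y]=z\times\pi Y$. It follows that $F_{Q^0}(X,Y)=F_C(\pi X,\pi Y)$ and $D_{Q^0}(X,Y)=\iota D_C(\pi X,\pi Y)$, where $F_C$ and $D_C$ are computed in $so(3)$. For the vectors in Equation~\ref{test}, $\pi X\times\pi Y=ne_k$ with $n=r+s+t$. Lemma~\ref{shift} now gives
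$$q_k=\delta_kn^2+\alpha^3r^2+\beta^3s^2-\tfrac34\lb Q_k^{-1}w,w\rb,\qquad w=(d_kn+\alpha^2r,\ d_kn+\beta^2s).$$
Taking $n=0$ shows that $\alpha,\beta\geq0$ is necessary, and $\delta_k>0$ is necessary by Proposition~\ref{local}.

Assume these conditions. Then $w=\Gamma(\delta_k^{1/2}n,\alpha^{3/2}r,\beta^{3/2}s)$, where $\Gamma$ is the $2\times3$ matrix with columns $d_k\delta_k^{-1/2}(1,1)$, $(\alpha^{1/2},0)$ and $(0,\beta^{1/2})$. So $q_k\geq0$ if and only if $\frac34\Gamma^TQ_k^{-1}\Gamma\leq I$, or equivalently $\frac34\Gamma\Gamma^T\leq Q_k$. This says that
$$\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\geq\left(\frac{3d_k^2}{\delta_k}-4c_k\right)\begin{pmatrix}1&1\\1&1\end{pmatrix},$$
which is the stated inequality.
\end{proof}

Cheeger's method requires the metric on $S^3$ with inverse matrix $C$ to be nonnegatively curved. By Equation~\ref{FD}, this means $3d_k^2/\delta_k-4c_k\leq0$ for all $k$. For $(c_1,c_2,c_3)=(10,10,7)$, these three numbers are $-10$, $-10$ and $20$. So the metric on $S^3$ has some negative curvature, and yet the metric on $SO(4)$ with $\alpha=\beta=40$ has none.

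\section{Infinitesimal rigidity for $SO(4)$}\label{S:rigid}

Throughout this section, $Q$ is admissible and is written as in Equation~\ref{blocks}. An inner automorphism amounts to a choice of oriented orthonormal bases of the two factors. It does not change $\det C$, and it can be chosen to make $C$ diagonal. We prove the following.

\begin{theorem}\label{rigid}
After an inner automorphism, $Q$ is diagonal, and either $c_1=c_2=c_3=0$, or $Q_1=Q_2=\diag(a,b)$, or $Q$ is of Steklov type with all $c_k>0$.
\end{theorem}

We only need the commuting pairs $X=(x,0)$, $Y=(0,y)$. For these we write $F(x,y)$ and $(D_1(x,y),D_2(x,y))$ in place of $F_Q$ and $D_Q$. With $u=x\times Cy$ and $v=C^Tx\times y$, we have
\begin{equation}\label{F}
\begin{split}
F(x,y)={}&\lb u,Au\rb+\lb u,Cv\rb+\lb v,Bv\rb-\lb u,Ax\times Cy\rb\\
&-\lb v,C^Tx\times By\rb-\lb Ax\times x,C(By\times y)\rb,
\end{split}
\end{equation}
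and
$$D_1=Ax\times Cy-Au-Cv,\qquad D_2=C^Tx\times By-C^Tu-Bv.$$

\begin{lem}\label{degenerate}
We have $\det C\geq0$. If $\det C=0$, then one of the first two alternatives of Theorem~\ref{rigid} holds.
\end{lem}
\begin{proof}
Sum $F(x,y)$ as $x$ and $y$ run through orthonormal bases of the factors. The result does not depend on the bases. For fixed $y$, let $\Omega$ be the skew map $x\mapsto x\times Cy$. The first and fourth terms of Equation~\ref{F} contribute $\tr(\Omega^TA\Omega)-\tr(\Omega^T\Omega A)=0$. The third and fifth cancel in the same way. The last contributes nothing, because $A$ is symmetric. In bases which make $C$ diagonal, the second term contributes $6\det C$. Hence $\det C\geq0$.

If $\det C=0$, it follows that $F$ vanishes identically, and hence so do $D_1$ and $D_2$. Arrange that $C=\diag(c_1,c_2,0)$. Then $D_1(e_1,f_3)=c_1c_2e_2$, so $C$ has rank at most one. If $C=0$, we diagonalize $A$ and $B$ and are done. Otherwise, arrange that $C=\diag(0,0,c)$ with $c\neq0$. Then
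$$0=D_1(x,f_3)=c\big(Ax\times e_3-A(x\times e_3)\big)$$
for all $x$. So $A$ commutes with rotations about $e_3$, and $A=\diag(a,a,a_3)$. Similarly, $D_2(e_3,y)=0$ gives $B=\diag(b,b,b_3)$.
\end{proof}

From now on we assume that $\det C>0$. Let $E$ be the eigenspace of the largest eigenvalue of $A$, and put
$$\hat B=B+(\det C)(C^TC)^{-1}.$$
The next lemma is modeled on \cite[Lemma 5.1 and Theorem 8.4]{HT}, but it uses an extreme eigenspace of $A$ rather than one of $Q$.

\begin{lem}\label{top}
The space $C^TE$ lies in an eigenspace of $\hat B$, and $E$ contains an eigenvector of $CC^T$. If $\dim E=2$, then $\lb By,y\rb/|y|^2$ is constant on the nonzero vectors of $C^TE$.
\end{lem}
\begin{proof}
After a shift, $A\leq0$ and $E=\ker A$. For $x\in E$ and $y=C^Tx$, we have $v=0$ and $F(x,y)=\lb u,Au\rb\leq0$. Admissibility gives
$$u=x\times CC^Tx\in E\qquad\text{and}\qquad 0=D_2=y\times By-C^Tu.$$
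Since $C^Tu=(\det C)\,C^{-1}x\times y$ and $C^{-1}x=(C^TC)^{-1}y$, the second equation says that $y\times\hat By=0$. So every nonzero vector of $C^TE$ is an eigenvector of $\hat B$, which proves the first claim.

If $\dim E=3$, the second claim is trivial. If $\dim E=1$, then $u=0$, because $u\in E$ is orthogonal to $x$. So $x$ is an eigenvector of $CC^T$.

Suppose $\dim E=2$. The condition $u\in E$ says that the projection of $CC^Tx$ onto $E$ is parallel to $x$, for every $x\in E$. It therefore equals $c^2x$ for a constant $c>0$. Some nonzero $x\in E$ has $CC^Tx\in E$, and this $x$ is an eigenvector. Moreover, for all $x\in E$ and $y=C^Tx$, we have $|y|=c|x|$ and $\lb By,y\rb=\lb\hat By,y\rb-(\det C)|x|^2$. This proves the last claim.
\end{proof}

If $\dim E=3$, then $A$ and $\hat B$ are both scalar. Choose bases in which $C$ is diagonal with positive entries. Then $b_i=b-c_jc_k/c_i$ for some $b$, and Equation~\ref{S} holds with $m_i=c_i$. So Theorem~\ref{rigid} holds in this case, and we may assume $\dim E\leq2$.

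Choose $e_3\in E$ to be an eigenvector of $CC^T$, and choose $f_3$ so that $C^Te_3=cf_3$ and $Cf_3=ce_3$ with $c>0$. Then $f_3$ is an eigenvector of $C^TC$ and of $\hat B$, and hence of $B$. After a shift,
$$A=\begin{pmatrix}-P&0\\0&0\end{pmatrix},\qquad
B=\begin{pmatrix}-R&0\\0&0\end{pmatrix},\qquad
C=\begin{pmatrix}K&0\\0&c\end{pmatrix},$$
where $P,R,K$ are $2\times2$ matrices and $\det K>0$. We choose $e_1,e_2$ so that $P=\diag(p_1,p_2)$, with $p_1>0$ and $p_2\geq0$. If $p_2=0$, then $e_2\in E$, and Lemma~\ref{top} gives
\begin{equation}\label{p2zero}
\lb RK^Te_2,K^Te_2\rb=0,\qquad K^Te_2\text{ is an eigenvector of }\hat B.
\end{equation}

Let $J$ be the rotation by $90^\circ$ given by the cross product with $e_3$ or $f_3$. For a $2\times2$ matrix $T$, let $\tilde T=J^TTJ$ be its cofactor matrix. The operation $T\mapsto\tilde T$ is a linear, multiplicative involution which commutes with transposition, and $\tilde T^TT=T^T\tilde T=(\det T)I$.

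Take $x=e_3+\eps\xi$ and $y=f_3+\eps\eta$, with $\xi\perp e_3$ and $\eta\perp f_3$. Put
$$\bar u=K\eta-c\xi,\qquad\bar v=c\eta-K^T\xi.$$
Up to terms of order $\eps^2$, we have
\begin{gather*}
u=\eps J\bar u,\qquad Ax\times Cy=\eps cJP\xi,\qquad Ax\times x=\eps JP\xi,\\
v=\eps J\bar v,\qquad C^Tx\times By=-\eps cJR\eta,\qquad By\times y=\eps JR\eta.
\end{gather*}
Thus $F(x,y)=\eps^2H(\xi,\eta)+O(\eps^3)$, where
\begin{equation}\label{H}
\begin{split}
H(\xi,\eta)={}&-\lb\bar u,\tilde P\bar u\rb+\lb\bar u,\tilde K\bar v\rb-c\lb\bar u,P\xi\rb\\
&-\lb\bar v,\tilde R\bar v\rb+c\lb\bar v,R\eta\rb-\lb P\xi,\tilde KR\eta\rb.
\end{split}
\end{equation}
Since $F\geq0$, the quadratic form $H$ is positive semidefinite.

\begin{lem}\label{gap}
$c^2>p_1p_2$.
\end{lem}
\begin{proof}
For $\eta\perp f_3$, we compute
\begin{align*}
F(e_3,\eta)&=c(\det K)|\eta|^2-\lb K\eta,\tilde PK\eta\rb+c^2\lb\eta,(R-\tilde R)\eta\rb,\\
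\lb D_2(e_3,\eta),J\eta\rb&=-(\det K)|\eta|^2-c\lb\eta,(R-\tilde R)\eta\rb.
\end{align*}
Since $R-\tilde R$ is traceless, the sum of the second line over $\eta=f_1,f_2$ is nonzero. By admissibility, the sum of the first line is strictly positive. Therefore
$$2c\det K>\tr(K^T\tilde PK)\geq2\sqrt{\det(K^T\tilde PK)}=2\sqrt{p_1p_2}\,\det K.\qedhere$$
\end{proof}

We can therefore define
\begin{equation}\label{M}
M=\frac{cK^T+\tilde K^TP}{c^2-p_1p_2},\qquad\text{which satisfies}\qquad K^T=cM-\tilde MP.
\end{equation}
Put $N=M^TRM$ and
\begin{equation}\label{T}
T=KM-cI=c(M^TM-I)-(\det M)P.
\end{equation}
Both matrices are symmetric. The following lemma is the heart of the proof.

\begin{lem}\label{key}
The form $H$ vanishes on the graph of $M$. Furthermore, $T=\theta P$ for some $\theta\in\R$, and $p_2N_{11}=p_1N_{22}$. If $p_2>0$, then $N_{12}=0$.
\end{lem}
\begin{proof}
Let $\eta=M\xi$. Then $\bar u=T\xi$ and $\bar v=\tilde MP\xi$. Since $\tilde K\tilde M=\tilde T+cI$, the first line of Equation~\ref{H} equals
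$$-\lb T\xi,\tilde PT\xi\rb+\lb T\xi,\tilde TP\xi\rb.$$
Since $c\tilde M-\tilde K^T=M\tilde P$, the second line equals
$$-\lb P\xi,\tilde NP\xi\rb+\lb M\tilde PP\xi,RM\xi\rb.$$
Hence $H(\xi,M\xi)=\lb\xi,L\xi\rb$, where
$$L=(\det T)P-T\tilde PT+(\det P)N-P\tilde NP.$$
Setting $\zeta=p_1T_{22}-p_2T_{11}$ and $\nu=p_2N_{11}-p_1N_{22}$, the entries of $L$ are
\begin{align*}
L_{11}&=\zeta T_{11}-2p_1T_{12}^2+p_1\nu,\\
L_{22}&=-\zeta T_{22}-2p_2T_{12}^2-p_2\nu,\\
L_{12}&=-(p_2T_{11}+p_1T_{22})T_{12}+2p_1p_2N_{12}.
\end{align*}
The matrix $L$ is positive semidefinite, but
$$p_2L_{11}+p_1L_{22}=-\zeta^2-4p_1p_2T_{12}^2.$$
So both sides vanish, and in particular $\zeta=0$.

If $p_2>0$, then also $T_{12}=0$ and $L_{11}=L_{22}=0$. Hence $L=0$, which gives $\nu=N_{12}=0$.

If $p_2=0$, then $cMe_2=K^Te_2$ by Equation~\ref{M}. So $N_{22}=0$ by Equation~\ref{p2zero}, and $\nu=0$. Now $L_{11}=-2p_1T_{12}^2\geq0$ forces $T_{12}=0$, and again $L=0$.

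In both cases $\zeta=T_{12}=0$, which means that $T$ is a multiple of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Only the case in which $\det C>0$ and $\dim E\leq2$ remains. By Equation~\ref{T} and Lemma~\ref{key}, $M^TM$ is diagonal. We may therefore rotate $\{f_1,f_2\}$ so that $M=\diag(m_1,m_2)$. Equation~\ref{M} then shows that $K=\diag(c_1,c_2)$, with
\begin{equation}\label{c12}
c_1=cm_1-m_2p_1,\qquad c_2=cm_2-m_1p_2.
\end{equation}
Since $\det K>0$, we may assume that $c_1,c_2>0$, after replacing $f_1,f_2$ by their negatives if necessary. The definition of $M$ then shows that $m_1,m_2>0$.

The matrix $R$ is diagonal too. For $p_2>0$, this is because $N_{12}=0$. For $p_2=0$, Equation~\ref{p2zero} shows that $f_2$ is an eigenvector of $\hat B$, and hence of $B$. So $Q$ is diagonal. Write $R=\diag(r_1,r_2)$. Lemma~\ref{key} provides $\theta,\sigma\in\R$ such that
\begin{equation}\label{thetasigma}
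c_lm_l-c=\theta p_l,\qquad r_lm_l^2=\sigma p_l\qquad(l=1,2).
\end{equation}

Next we relate $\theta$ and $\sigma$. With $\bar u=c_1z-c$ and $\bar v=cz-c_1$, Equation~\ref{H} gives
$$H(e_1,zf_1)=-p_2\bar u^2+c_2\bar u\bar v-cp_1\bar u-r_2\bar v^2+cr_1z\bar v-c_2p_1r_1z.$$
This nonnegative function of $z$ vanishes at $z=m_1$, so its derivative vanishes there. At this point $\bar u=\theta p_1$ and $\bar v=m_2p_1$. By Equations~\ref{c12} and~\ref{thetasigma}, the derivative of the first three terms is
$$p_1\big(\theta(cc_2-2c_1p_2)+c_1(c_2m_2-c)\big)=p_1(cc_2-c_1p_2)\,\theta,$$
and the derivative of the last three terms is
$$-2cr_2m_2p_1+r_1m_1(c^2+p_1p_2)=p_1(cc_2-c_1p_2)\frac{\sigma}{m_1m_2}.$$
The same computation applies to $H(e_2,zf_2)$. With $\rho=\theta+\sigma/(m_1m_2)$, we obtain
$$p_1(cc_2-c_1p_2)\rho=0,\qquad p_2(cc_1-c_2p_1)\rho=0.$$
Suppose $\rho\neq0$. The first equation gives $cc_2=c_1p_2$, so $p_2>0$. The second then gives $cc_1=c_2p_1$. Hence $c^2=p_1p_2$, contradicting Lemma~\ref{gap}. So $\rho=0$, and Equation~\ref{thetasigma} yields
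\begin{equation}\label{c12b}
c_1=\frac c{m_1}-\frac{r_1}{m_2},\qquad c_2=\frac c{m_2}-\frac{r_2}{m_1}.
\end{equation}

Now put $m_3=1$, and recall that $c_3=c$, $(a_1,a_2,a_3)=(-p_1,-p_2,0)$ and $(b_1,b_2,b_3)=(-r_1,-r_2,0)$. Equations~\ref{c12} and~\ref{c12b} are exactly Equation~\ref{S} for $k=1,2$. Given these, the two parts of Equation~\ref{S} for $k=3$ reduce to
$$p_1(m_2^2-1)=p_2(m_1^2-1),\qquad r_1m_1^2(m_2^2-1)=r_2m_2^2(m_1^2-1).$$
The first holds because Equation~\ref{T} gives $c(m_l^2-1)=(\theta+m_1m_2)p_l$ for $l=1,2$. The second is $\sigma$ times the first. Thus $Q$ is of Steklov type. Undoing the shift does not affect this conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inf}]
By Theorem~\ref{rigid} and the first part of Proposition~\ref{local}, (1) implies (3).

Assume (3), and consider $I-t\Psi=I+tQ$ for small $t>0$. In the first case, it determines a product of two nearly round metrics. In the second case, it satisfies the inequality of Example~\ref{torus}. In the third case, the second part of Proposition~\ref{local} applies. So (3) implies (2).

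Finally, (2) implies that $I+tQ$ is admissible for some $t>0$. Hence $Q$ is admissible, which is (1).
\end{proof}

\section{Global rigidity for $SO(4)$}

It remains to pass from admissible endomorphisms to metrics.

\begin{proof}[Proof of Theorem~\ref{main}]
If the metric has nonnegative curvature, then $Q$ is admissible by Equation~\ref{FD}. So after an inner automorphism, it has one of the three forms in Theorem~\ref{rigid}. In the first case, the metric lifts to a Riemannian product on $S^3\times S^3$, which is nonnegatively curved exactly when its factors are. In the second case, the exact condition for nonnegative curvature is given by Example~\ref{torus}. In the third case, it is given by Theorem~\ref{criterion}.
\end{proof}

In all three cases, $\mg$ splits into three orthogonal $2$-dimensional abelian subalgebras which are invariant under the matrix of the metric, as conjectured in \cite[Section 8]{HT}. Lemma~\ref{split} therefore applies to every nonnegatively curved left-invariant metric on $SO(4)$, and it expresses the unnormalized curvature as a sum of squares of linear functions of $X\wedge Y$. In other words, all of these metrics have strongly nonnegative curvature in the sense of~\cite{BM}.

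We do not know whether the new metrics can be obtained from bi-invariant metrics on larger groups by some other submersion construction.

\end{document}
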